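# An elementary proof of Kan's theorem on intermingled basins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kan announced in 1994 that an open set of diffeomorphisms of $\mathbb T^2\times[0,1]$ have two attractors whose basins are intermingled and together have full volume. We give a short, self-contained proof for all perturbations of his original map. It uses no invariant measures, ergodic theorem, stable manifolds or invariant foliations. Full volume and intermingling both follow from one integral inequality, which holds for every $C^1$-small perturbation.

## 1. The theorem

Let $M=\mathbb T^2\times[0,1]$, where $\mathbb T=\mathbb R/\mathbb Z$. Throughout, $a=1/32$ and $c=\cos 2\pi x$. Kan's diffeomorphism is

$$f(x,y,z)=\bigl(3x+y,\ 2x+y,\ \varphi(x,z)\bigr),\qquad \varphi(x,z)=z+ac\,z(1-z).$$

A diffeomorphism $g$ of $M$ close to $f$ preserves each boundary torus $A_i=\mathbb T^2\times\{i\}$, $i=0,1$. The *basin* of $A_i$ is $B_i=\{P:\omega(P)\subset A_i\}$, where $\omega(P)$ is the $\omega$-limit set under $g$. Following Kan, we call $A_i$ an *attractor* if $\{P:\omega(P)=A_i\}$ has positive volume.

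**Theorem.** *There is a $C^1$ neighbourhood $\mathcal U$ of $f$ such that every diffeomorphism $g\in\mathcal U$ has the following properties.*

**(a)** *$B_0\cup B_1$ has full volume.*

**(b)** *Each $B_i$ meets every nonempty open set in a set of positive volume.*

**(c)** *If $Dg$ is Hölder continuous, then $\omega(P)=A_i$ for almost every $P\in B_i$.*

For $k\ge 1+\alpha$ with $\alpha>0$, the $C^k$ diffeomorphisms in $\mathcal U$ form a $C^k$ neighbourhood of $f$. For each of them, $A_0$ and $A_1$ are attractors whose basins are intermingled and together have full volume. This is Theorem 1 of [K] in full, including its assertion about the explicit map $f$.

### Previous proofs

Kan [K] gives a proof only for the unperturbed analogue of $f$ on the annulus. For perturbations he lists the tools needed: control of the perturbed invariant measures, Hirsch–Pugh–Shub theory, Pesin theory and distortion estimates.

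The standard argument, and the shortest previously known to me, is that of Bonatti, Díaz and Viana [BDV, §11.1]. It is summarized, including the invertible case, in [UV, §3.2]. The boundary tori carry Sinai–Ruelle–Bowen (SRB) measures whose normal Lyapunov exponents remain negative after perturbation. Their Pesin stable manifolds form absolutely continuous laminations. The stable manifolds of two saddles then bring unstable curves into contact with these laminations. Dolgopyat, Viana and Yang [DVY] develop this approach within the theory of mostly contracting diffeomorphisms.

A second approach is due to Ilyashenko, Kleptsyn and Saltykov [IKS] and Kleptsyn and Saltykov [KS]. It uses a Hölder conjugacy between the perturbed map and a skew product; see also [IN]. It gives $C^2$-open sets of examples, and shows that the complement of the basins has less than full Hausdorff dimension.

Bonifant and Milnor [BM] treat skew products by means of the Schwarzian derivative, but skew products do not form an open set. In the $C^1$ category, Hua, Yang and Yang [HYY] use entropy along unstable foliations to obtain physical measures for generic maps near a mostly contracting one.

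### What is new

The proof below uses only calculus, basic Lebesgue integration, the density theorem on $\mathbb R$ and the Arzelà–Ascoli theorem. It cites no result from dynamics.

Its main step, Proposition 2, says that a small power of $z(1-z)$ decays exponentially in mean along every curve tangent to a fixed cone. This one estimate replaces the SRB measures, their continuity under perturbation, the Pesin stable manifolds and their absolute continuity. It also gives (a) at once.

The estimate does not need bounded distortion, so (a) and (b) hold for *every* $C^1$-small perturbation. I have not found that statement in the literature. Hölder continuity is used only in (c).

Sections 2–5 contain the whole proof. Section 6 adds two by-products: the dimension bound of [KS] for $C^1$ perturbations, and Kan's theorem for the annulus.

Several ingredients are borrowed. Invariant slope bounds and density points appear in [K]. Pushing forward weighted unstable curves is in the spirit of the method of standard pairs [D]. A small power of the distance to an invariant set is a classical Lyapunov function in stochastic stability [Kh]. The distortion estimate in Section 5 is the usual one.

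## 2. Set-up

Fix the constants

$$\lambda=2+\sqrt3,\qquad \sigma=0.59\,a,\qquad s=10^{-8},\qquad \varepsilon=s^2 .$$

Put $V=z(1-z)$. Then $V\circ f=RV$, where

$$R(x,z)=\bigl(1+ac(1-z)\bigr)(1-acz)>0 .$$

Let $\psi=\log R+8s$. We first show that $\psi$ has negative mean along every graph of small slope.

**Lemma 1.** *Let $Z:\mathbb R\to[0,1]$ be $C^1$ with $|Z'|\le\sigma$, and let $h(x)=\psi(x,Z(x))$. Then $|h|\le1$, $|h'|\le 1$, and*

$$\int_k^{k+1}h\,dx\le-8s\qquad\text{for every }k\in\mathbb Z .$$

*Proof.* Both factors of $R$ lie in $[1-a,1+a]$. Hence $|h|\le 1$ and $|h'|\le(2\pi a+2a\sigma)/(1-a)<1$.

Write $R=m^2-a^2c^2/4$ with $m=1+ac(\frac12-z)$. Since $\log(1+t)\le t$ and $4m^2\le(2+a)^2<1/0.24$,

$$\log R=2\log m+\log\Bigl(1-\frac{a^2c^2}{4m^2}\Bigr)\le ac(1-2z)-0.24\,a^2c^2. \tag{1}$$

Integration by parts gives

$$\int_k^{k+1}c\,(1-2Z)\,dx=\frac1\pi\int_k^{k+1}Z'(x)\sin 2\pi x\,dx\le\frac{2\sigma}{\pi^2}.$$

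The mean of $c^2$ is $1/2$, and $1.18/\pi^2<0.1196$. Therefore

$$\int_k^{k+1}\log R(x,Z(x))\,dx\le\Bigl(\frac{1.18}{\pi^2}-0.12\Bigr)a^2<-0.0004\,a^2<-16s.\qquad\square$$

### The neighbourhood

Let $Q=z/(1-z)$ on the interior of $M$, and let

$$W=\{(1,p,q):\ |p-(\lambda-3)|\le\varepsilon/2,\ \ |q|\le\sigma\}.$$

We use the maximum norm on vectors and the corresponding distance on $M$. Choose an open $C^1$ neighbourhood $\mathcal U$ of $f$ in which every diffeomorphism $g$ preserves $A_0$ and $A_1$ and satisfies the following conditions.

**(U1)** The map $g$ changes $z$ by less than $1/3$, and $V\circ g\le e^{\psi}V$.

**(U2)** In the interior, $Q\circ g\le(1-a/4)Q$ where $c\le-0.3$, and $Q\circ g\ge(1+a/4)Q$ where $c\ge0.3$.

**(U3)** For $P\in M$ and $w\in W$ we have $Dg_P\,w=\mu(P,w)\,G(P,w)$, where $|\mu(P,w)-\lambda|\le\varepsilon$ and $G(P,w)\in W$. The map $w\mapsto G(P,w)$ is $\frac12$-Lipschitz.

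**(U4)** The entries of $D(g^{-1}|_{A_i})$ are within $1/2$ of those of $\begin{pmatrix}1&-1\\-2&3\end{pmatrix}$.

We check that such a neighbourhood exists. Condition (U4) and the first part of (U1) are clear.

The third component $g_3$ of $g$ agrees with $\varphi$ at $z=0$ and $z=1$. By the mean value theorem, the ratios $g_3/z$ and $(1-g_3)/(1-z)$ differ from $1+ac(1-z)$ and $1-acz$, respectively, by at most $\sup|\partial_z(g_3-\varphi)|$. So, as $g\to f$ in $C^1$,

$$\frac{V\circ g}{V}\to R,\qquad \frac{Q\circ g}{Q}\to1+\frac{ac}{1-acz}$$

uniformly on the interior. This gives (U1). It also gives (U2), since $0.3/(1+a)>1/4$.

For (U3), first take $g=f$. Then $\mu=3+p$ is within $\varepsilon/2$ of $\lambda$, so $\mu>3.7$, and

$$G=\Bigl(1,\ \ 1-\frac1{3+p},\ \ \frac{\varphi_x+\varphi_z\,q}{3+p}\Bigr).$$

Since $\lambda-3=1-1/\lambda$, the second entry is within $\varepsilon/18$ of $\lambda-3$. The third has absolute value at most

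$$\frac{\pi a/2+(1+a)\sigma}{3.7}<\frac{2.18\,a}{3.7}<\sigma .$$

The derivative of $G$ in $(p,q)$ has norm at most $\max\{1/9,\,(\sigma+1+a)/3.7\}<1/3$. All these bounds leave room to spare and $M\times W$ is compact. So (U3) holds for all $g$ near $f$.

From now on, fix $g\in\mathcal U$.

### Admissible curves

Call a $C^1$ curve $\gamma:\mathbb R\to M$ *admissible* if $\gamma(x)=(x,Y(x),Z(x))$, with the first two coordinates read modulo 1, and $\gamma'(x)\in W$ for all $x$.

Examples are the *straight* curves $x\mapsto(x,\ y+(\lambda-3)x,\ z)$. With $x\in[0,1)$ and $(y,z)\in\mathbb T\times[0,1]$, they give a volume-preserving parametrization of $M$. We always apply Fubini's theorem in this parametrization.

Let $\gamma_0=\gamma$ be admissible. Given an admissible $\gamma_n$, lift the first coordinate of $g\circ\gamma_n$ to a map $\tau_n:\mathbb R\to\mathbb R$. This lift is unique up to adding an integer. By (U3), $\tau_n$ is a diffeomorphism with $|\tau_n'-\lambda|\le\varepsilon$, and $\gamma_{n+1}=g\circ\gamma_n\circ\tau_n^{-1}$ is again admissible. Thus

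$$g^n\circ\gamma=\gamma_n\circ T_n,\qquad T_n=\tau_{n-1}\circ\dots\circ\tau_0 .$$

We write $\gamma_n(x)=(x,Y_n(x),Z_n(x))$.

## 3. The main estimate

**Proposition 2.** *Let $C=2e^s/s$. For every admissible curve $\gamma$, every compact interval $J$ of length at most 1, and every $n\ge0$,*

$$\int_JV\bigl(g^n\gamma(x)\bigr)^s\,dx\le C(1-\varepsilon)^n\max_J\,(V\circ\gamma)^s .$$

*Proof.* Fix $x_0\in J$ and let $h_n=\psi\circ\gamma_n$. Define functions $u_n$ on $\mathbb R$ and numbers $I_n$ by

$$u_0(x)=-|x-x_0|,\qquad u_{n+1}\circ\tau_n=u_n+h_n,\qquad I_n=\int_{\mathbb R}e^{su_n}\,dx .$$

Then $I_0=2/s$. By induction each $u_n$ is 1-Lipschitz, because $|h_n'|\le1$ and $\tau_n'\ge2$.

Fix $k\in\mathbb Z$ and put $v=u_n-u_n(k)$, so that $|v|\le1$ on $[k,k+1]$. For $|t|\le1$ we have $1+t\le e^t\le1+t+t^2$. Together with Lemma 1 and $e^{sv}\le 2$, this gives

$$\int_k^{k+1}\bigl(e^{s(v+h_n)}-e^{sv}\bigr)\,dx\le s\int_k^{k+1}h_n\,dx+4s^2\le-4s^2\le-2\varepsilon\int_k^{k+1}e^{sv}\,dx .$$

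Multiply by $e^{su_n(k)}$ and sum over $k$ to obtain $\int_{\mathbb R}e^{s(u_n+h_n)}dx\le(1-2\varepsilon)I_n$. Changing variables,

$$I_{n+1}=\int_{\mathbb R}e^{s(u_n+h_n)}\,\tau_n'\,dx\le(\lambda+\varepsilon)(1-2\varepsilon)\,I_n. \tag{2}$$

For $x\in J$,

$$\sum_{j<n}\psi\bigl(g^j\gamma(x)\bigr)=u_n(T_nx)-u_0(x)\le u_n(T_nx)+1 .$$

So (U1) gives $V(g^n\gamma(x))^s\le e^s\,V(\gamma(x))^s\,e^{su_n(T_nx)}$ on $J$. Finally, $T_n'\ge(\lambda-\varepsilon)^n$ and (2) give

$$\int_Je^{su_n(T_nx)}\,dx\le\frac{I_n}{(\lambda-\varepsilon)^n}\le\frac2s\Bigl((1-2\varepsilon)\frac{\lambda+\varepsilon}{\lambda-\varepsilon}\Bigr)^n\le\frac2s(1-\varepsilon)^n,$$

since $(\lambda+\varepsilon)/(\lambda-\varepsilon)\le1+\varepsilon$. $\square$

The Jacobians $\tau_n'$ are deliberately left out of the weights $e^{su_n}$. This costs a factor of at most $1+\varepsilon$ at each step, which the gain $1-2\varepsilon$ absorbs. That is why no distortion estimate is needed.

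## 4. Full volume and intermingling

The set $\{V\ge2/9\}$ is the slab $1/3\le z\le2/3$. By (U1), no orbit can jump over it. This has two consequences.

**(i)** If $V(g^nP)\to0$, then $P\in B_0\cup B_1$.

**(ii)** If $\sum_{n\ge0}V(g^nP)^s<(2/9)^s$, then $P$ lies in the basin of the boundary torus nearer to it.

**Proof of (a).** Apply Proposition 2 to the straight curves, with $J=[0,1]$. Fubini's theorem gives

$$\int_M(V\circ g^n)^s\,d\mathrm{vol}\le C(1-\varepsilon)^n. \tag{3}$$

Hence $\sum_nV(g^nP)^s<\infty$ for almost every $P$, and (i) applies. $\square$

**Proof of (b).** By Fubini's theorem it suffices to prove the following: if $\gamma$ is a straight curve in the interior of $M$ and $J$ is an interval of positive length, then $J\cap\gamma^{-1}(B_i)$ has positive measure.

Take $i=0$. Call the intervals $[k+0.3,\,k+0.7]$, $k\in\mathbb Z$, *descending*. On them $c<-0.3$. Every interval of length greater than $1.4$ contains a descending interval. In particular, $T_m(J)$ contains one for some $m$. So does the image of any descending interval under any $\tau_n$, because $3.7\cdot0.4>1.4$.

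We can therefore choose descending intervals $J_n$, $n\ge m$, with

$$J_m\subset T_m(J),\qquad J_{n+1}\subset\tau_n(J_n).$$

By (U2), $\max_{J_n}Q\circ\gamma_n$ is multiplied by at most $1-a/4$ at each step. Hence $\delta_n=\max_{J_n}Z_n$ tends to 0.

Apply Proposition 2 to $\gamma_n$ and $J_n$, and use $V\le z$. For large $n$ we have $\delta_n<1/3$ and

$$\int_{J_n}\sum_{j\ge0}V\bigl(g^j\gamma_n(x)\bigr)^s\,dx\le\frac C\varepsilon\,\delta_n^s<0.4\,(2/9)^s .$$

Since $J_n$ has length $0.4$, the sum is less than $(2/9)^s$ on a subset of $J_n$ of positive measure. By (ii), $\gamma_n$ maps this subset into $B_0$. Its preimage under the diffeomorphism $T_n$ has positive measure and lies in $J\cap\gamma^{-1}(B_0)$.

For $i=1$, use the intervals $[k-0.2,\,k+0.2]$, on which $c>0.3$, and replace $Q$ and $z$ by $1/Q$ and $1-z$. $\square$

## 5. The limit sets are whole tori

Now assume that $Dg$ is $\alpha$-Hölder, with $0<\alpha\le1$.

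**Lemma 3.** *Let $E\subset M$ be a closed set of positive volume with $g(E)\subset E$. Then $E$ contains a continuous curve $(x,Y(x),Z(x))$, $x\in\mathbb R$, such that $Y(x')-Y(x)\ge(x'-x)/2$ whenever $x'\ge x$.*

*Proof.* By Fubini's theorem and the density theorem, there is a straight curve $\gamma$ such that $\gamma^{-1}(E)$ has a density point $x_0\in[0,1]$. Choose the lifts so that $T_n(x_0)$ and $Y_n(0)$ lie in $[0,1]$ for all $n$.

By (U3),

$$\gamma_{n+1}'\circ\tau_n=G(\gamma_n,\gamma_n'),\qquad \tau_n'=\mu(\gamma_n,\gamma_n').$$

Both $G$ and $\mu$ are uniformly $\alpha$-Hölder in $P$ and Lipschitz in $w$. The maps $\gamma_n$ and $\tau_n^{-1}$ are 1-Lipschitz. Hence the $\alpha$-Hölder constants $H_n$ of $\gamma_n'$ satisfy $H_0=0$ and $H_{n+1}\le C_1+H_n/2$ for some constant $C_1$, so they are bounded. The functions $\log\tau_n'$ therefore have a common $\alpha$-Hölder constant $C_2$.

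Fix $r\ge1$ and let $L_n=T_n^{-1}[-r,r]$. For $x,x'\in L_n$,

$$\Bigl|\log\frac{T_n'(x)}{T_n'(x')}\Bigr|\le C_2\sum_{j<n}|T_jx-T_jx'|^\alpha\le C_2\sum_{l\ge1}(2r\,2^{-l})^\alpha. \tag{4}$$

The right side is finite and independent of $n$.

The intervals $L_n$ contain $x_0$ and shrink to it. So the proportion of $L_n$ outside $\gamma^{-1}(E)$ tends to 0. By (4) and $g^n(E)\subset E$, the measure of $\{x\in[-r,r]:\gamma_n(x)\notin E\}$ also tends to 0. This holds for every $r$, so every real $x$ is a limit of points $x_n$ with $\gamma_n(x_n)\in E$.

By Arzelà–Ascoli, a subsequence of $(Y_n,Z_n)$ converges locally uniformly to some $(Y,Z)$. The limit curve lies in $E$ because $E$ is closed. The inequality for $Y$ follows from $Y_n'\ge1/2$. $\square$

**Proof of (c).** We treat $A_0$, which we identify with $\mathbb T^2$. The proof for $A_1$ is the same.

Let $U\subset M$ be an open set meeting $A_0$. Take a compact segment $S_0\subset U\cap A_0$ of direction $(1,-1)$. By (U4), $D(g^{-1}|_{A_0})$ preserves the quadrant $\{(\xi,\eta):\xi\ge0\ge\eta\}$ and at least doubles $\xi-\eta$ on it. So for some $m$ the arc $S=g^{-m}(S_0)$ has a lift $(x(t),y(t))$ along which $x$ is nondecreasing, $y$ is nonincreasing, and $x-y$ increases by at least 2.

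Choose $\delta>0$ with $g^m(S\times[0,\delta])\subset U$. Consider the closed, forward-invariant set

$$E=\bigl\{P:\ g^nP\in\{z\le\delta\}\setminus U\ \text{ for all }n\ge0\bigr\}.$$

Suppose $E$ has positive volume, and take the curve given by Lemma 3. The continuous function $Y(x(t))-y(t)$ increases by at least 1, so it takes an integer value. The corresponding point of the curve lies in $E\cap(S\times[0,\delta])$. Its $m$-th iterate lies in $U$, contradicting the definition of $E$.

Thus $E$ is null, and so is $\bigcup_{j\ge0}g^{-j}(E)$. This union contains every point of $B_0$ whose orbit visits $U$ only finitely often. Now let $U$ run through those members of a countable base of $M$ that meet $A_0$. It follows that $\omega(P)\supset A_0$ for almost every $P\in B_0$. $\square$

This completes the proof of the Theorem.

## 6. Two by-products

### The exceptional set

**Corollary 4.** *For every $g\in\mathcal U$, the set $M\setminus(B_0\cup B_1)$ has Hausdorff dimension less than 3.*

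*Proof.* Let $\Lambda\ge2$ be a Lipschitz constant for $g$. Choose $d\in(0,3)$ with $(1-\varepsilon)\Lambda^{3-d}<1$. Fix a rational $\delta\in(0,1/8)$, and put $E_n=\{V\circ g^n\ge2\delta\}$ and $r_n=\delta\Lambda^{-n}$.

Every ball of radius $r_n$ centred in $E_n$ lies in $\{V\circ g^n\ge\delta\}$. By (3), that set has volume at most $C\delta^{-s}(1-\varepsilon)^n$. A maximal disjoint family of such balls therefore has $N_n\le C\delta^{-s}(1-\varepsilon)^nr_n^{-3}$ members, and the doubled balls cover $E_n$.

Since $\sum_nN_nr_n^d<\infty$, the set $\limsup E_n$ has zero $d$-dimensional Hausdorff measure. By (i), these countably many sets, one for each $\delta$, cover $M\setminus(B_0\cup B_1)$. $\square$

### The annulus

The next statement contains Theorem 2 of [K].

**Theorem 5.** *Let $f(x,z)=(3x,\varphi(x,z))$ on $\mathbb T\times[0,1]$, and let $A_0,A_1$ be the boundary circles. Then (a), (b) and (c) hold for every $C^1$ self-map $g$ of the annulus that sends the boundary to the boundary and is sufficiently $C^1$-close to $f$.*

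*Proof.* Such a map preserves the interior and has nonvanishing Jacobian, so preimages of null sets are null. Delete the coordinate $y$ and condition (U4), and take $\lambda=3$ and $\sigma=a$. Condition (U3) holds because $(\pi/2+1+a)/3<1$ and $(1+a)/3<1/2$. Four steps need adjusting.

*Lemma 1.* Take $\psi=\log(R\circ f)+8s$. Then $|h|\le1$ and $|h'|\le3(2\pi a+2a^2)/(1-a)<1$. By (1),

$$\log(R\circ f)\le a(1-2z)\cos6\pi x-a^2z(1-z)(\cos4\pi x+\cos8\pi x)-0.24\,a^2\cos^2 6\pi x .$$

Integration by parts gives $\bigl|\int_k^{k+1}F(x)\cos(2\pi jx)\,dx\bigr|\le\sup|F'|/(2\pi j)$ for $C^1$ functions $F$ and integers $j\ge1$. So the integral of $\log(R\circ f)$ along the graph of $Z$ over $[k,k+1]$ is at most

$$\Bigl(\frac1{3\pi}+\frac{3a}{8\pi}-0.12\Bigr)a^2<-0.01\,a^2<-16s .$$

*Proposition 2.* Put $\widetilde V=RV$. As $g\to f$, the ratio

$$\frac{\widetilde V\circ g}{\widetilde V}=\frac{R\circ g}{R}\cdot\frac{V\circ g}{V}$$

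tends uniformly to $R\circ f$. So (U1) and Proposition 2 hold with $\widetilde V$ in place of $V$. Since $R$ and $1/R$ are bounded, Proposition 2 also holds for $V$, with a larger $C$.

*Part (b).* We may assume that $\tau_n(x)-3x$ stays within $0.1$ of an integer constant. Then $\tau_n([k+0.3,k+0.7])$ contains an integer translate of $[1,2]$, and $\tau_n([k-0.2,k+0.2])$ contains an integer translate of $[-0.5,0.5]$. So the intervals $J_n$ can be chosen as before.

*Part (c).* Choose $x_*$ and $\delta>0$ with $\{x_*\}\times[0,\delta]\subset U$, and define $E$ as before. Then $E$ contains no point with $x=x_*$. By Lemma 3 it is null, and the proof ends as before. $\square$
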